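\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}

\begin{document}

\title{Superradiance of molecular nitrogen ions with propagation and dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the semiclassical model of the seeded 391-nm superradiance in the weak-seed limit, with propagation, dephasing and saturation all retained. A single formula gives the emitted field at all times. Its leading edge follows a damped Duffing oscillator, with explicit duration, time delay and peak intensity, and an algebraic tail carries almost all of the energy. A threshold density is derived, and exactly half of the energy stored in excess of this threshold is emitted. The energy law persists for several rotational lines under a nondegeneracy condition on the gain spectrum. The asymptotic formulas are proved from the Maxwell--Bloch equations.
\end{abstract}

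\maketitle

Nitrogen ionized by an intense femtosecond pulse amplifies light at 391\,nm, on the transition from $\mathrm{N_2^+}(B^2\Sigma_u^+,\nu'=0)$ to $\mathrm{N_2^+}(X^2\Sigma_g^+,\nu=0)$~\cite{yao}. The amplified light leaves the plasma picoseconds after the seed, and its pressure dependence has the signatures of Dicke superradiance~\cite{dicke,li,liu}. Wang \textit{et al.}~\cite{wang} described it by a $\mathrm{sech}^2$ pulse of duration $2/X$ and peak intensity $I_u=\varepsilon_0c\hbar^2X^2/2\mu^2$, where
\begin{equation}
X=\frac{\mu_0c\,\omega\mu^2w_0NL}{2\hbar}.
\end{equation}
Here $\omega$ and $\mu$ are the transition frequency and dipole moment, $N$ is the density of the two-level ions, $w_0$ is their initial population difference, and $L$ is the plasma length. For a weak seed, their emitted energy per unit area is $\hbar\omega w_0NL$. That theory assigns one Bloch angle to the whole plasma and neglects dephasing. It has no threshold, so a minimal pressure $p_0$ was introduced through the assumption $N\propto p-p_0$.

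Propagation and dephasing are each well understood separately. Without dephasing, propagation leads to the sine-Gordon equation and to ringing~\cite{burnham,macgillivray,gross}, whose asymptotics were proved by Li and Miller~\cite{limiller}. The same reduction is available when populations and coherences decay at equal rates~\cite{rajabi}. Without propagation, dephasing gives a solvable model with a threshold, analyzed recently by Bassler \textit{et al.}~\cite{bassler}. Chen \textit{et al.}~\cite{chen} retain the propagation of the field but keep the inversion uniform, and find that this fails at large optical depth.

In the nitrogen plasma, dephasing is much faster than population decay. For this case the linear stage is known~\cite{crisp}, and so is the scale of dephasing at which superfluorescence turns into amplified spontaneous emission~\cite{schuurmans}. The saturated stage is solvable when the polarization follows the field adiabatically~\cite{frantz}. To our knowledge, the saturated pulse of an extended, coherent and purely dephasing medium has otherwise been obtained only numerically~\cite{maki,rajabi,tikhonchuk}. We obtain it here analytically.

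We use the two-level model of Ref.~\cite{wang} with $w_0>0$ and a dephasing rate $\gamma=1/T_2$. Let $t$ be the retarded time and $x=Xz/L$. The Rabi frequency $\Omega$ and the Bloch components $v$ and $w$, in units of $w_0$, obey
\begin{equation}
\partial_x\Omega=v,\quad \partial_tv=\Omega w-\gamma v,\quad \partial_tw=-\Omega v,
\label{MB}
\end{equation}
with $v=0$ and $w=1$ at $t=0$. The seed is $\Omega(0,t)=\theta_0f(t)$, where $f\ge0$ is bounded, has unit integral and vanishes outside $[0,\tau_r]$. We write
\begin{equation}
\Lambda=\ln\frac1{\theta_0},\qquad \hat f(s)=\int_0^{\tau_r}f(t)e^{-st}dt .
\end{equation}
The weak-seed limit is $\Lambda\to\infty$ with $f$ and $\gamma$ fixed and $X/\Lambda$ bounded. This is the scaling in which dephasing competes with the burst itself. All proofs are given in the Supplementary Material.

Let $X/\Lambda$ lie in a compact subset of $(\gamma,\infty)$. The shape of the pulse depends on one parameter,
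\begin{equation}
\beta=\sqrt{1-\gamma\Lambda/X},
\end{equation}
through the solution $A_\beta(\eta)$ of
\begin{equation}
\beta A''+(1-\beta)A'=A-\tfrac12A^3
\label{duffing}
\end{equation}
with $e^{-\eta}A\to1$ as $\eta\to-\infty$. The characteristic duration is
\begin{equation}
\tau_W=\frac{\Lambda}{\beta(1+\beta)X},
\label{tauW}
\end{equation}
and the time delay of the onset is
\begin{equation}
\tau_D=\frac{\Lambda^2}{(1+\beta)^2X}
+\tau_W\ln\frac{\sqrt{4\pi\Lambda\beta/(1+\beta)}}{\hat f(1/\tau_W)}.
\label{tauD}
\end{equation}
Our main result is that the emitted field is
\begin{eqnarray}
\Omega(X,t)&=&\frac12\left[\frac{\Lambda^2}{\max(t,\tau_D)^2}-\gamma^2\right]_+^{1/2}\nonumber\\
&&\times A_\beta\!\left(\frac{t-\tau_D}{\tau_W}\right)+o(1),
\label{main}
\end{eqnarray}
where $[\cdot]_+$ is the positive part. The intensity is $I_s=I_u\Omega^2/X^2$. For $\gamma>0$ the error tends to zero uniformly over all $t\ge0$. For $t\le\tau_D+M\tau_W$, with any fixed $M$, it is $O(\Lambda^{-1}\ln^2\Lambda)$, and there $\gamma=0$ is also allowed.

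For $\gamma>0$ the threshold density is
\begin{equation}
N_{th}=\frac{2\hbar\gamma\ell}{\mu_0c\,\omega\mu^2w_0L},\qquad
\ell=\Lambda+\tfrac14\ln(8\pi\Lambda),
\end{equation}
so that $\beta^2\simeq1-N_{th}/N$. With the saturation fluence $\mathcal E_{sat}=\varepsilon_0c\hbar^2\gamma/2\mu^2$, the emitted energy per unit area $\mathcal E$ is given by
\begin{equation}
\frac{\mathcal E}{\mathcal E_{sat}}=\ln\left[1+e^{2\ell(N/N_{th}-1)}\right]+o(1).
\label{energy}
\end{equation}
This holds uniformly for bounded $N/N_{th}$, below, at and above threshold. It has the form of the Frantz--Nodvik law~\cite{frantz}, but it remains valid where the ions perform Rabi oscillations and the rate equations fail. Its error vanishes although the energy grows like $\Lambda$. For fixed $N/N_{th}>1$ it reduces to
\begin{equation}
\mathcal E=\tfrac12\hbar\omega w_0(N-N_{th})L+o(\mathcal E_{sat}).
\label{half}
\end{equation}

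These formulas describe a moving saturation front. The small signal grows as $\exp(2\sqrt{xt}-\gamma t-\Lambda)$ and saturates near $x=(\Lambda+\gamma t)^2/4t$. This point enters through the exit face at $\tau_D$, moves upstream, and stops at $x=\gamma\Lambda$ when $t=\Lambda T_2$. The ions it never reaches stay inverted, which gives the offset $N_{th}$. The ions it passes are left with equal populations, which gives the factor $\frac12$. Energy conservation then requires $\Omega^2=-2\,dx/dt=(\Lambda^2/t^2-\gamma^2)/2$, the tail of Eq.~(\ref{main}).

Stationary waves in amplifiers~\cite{oraevskii} and kinks in dephasing absorbers~\cite{ponomarenko} are known, and Eq.~(\ref{duffing}) describes a wave of this kind. The selection of a front by its linear leading edge is also a familiar idea~\cite{saarloos}. What we establish is that a short seed does produce this wave, which wave it produces and when, and what follows it.

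The emission falls into three cases. For fixed $N/N_{th}<1$, the emitted energy vanishes in the limit. In the window $N/N_{th}-1=O(1/\Lambda)$, a smooth pulse of width about $\sqrt\Lambda\,T_2$ appears near $t=\Lambda T_2$; its profile is Eq.~(\ref{FN}) below. For fixed $N/N_{th}>1$, Eq.~(\ref{main}) applies and the peak intensity is
\begin{equation}
I_{peak}\simeq I_u\,\frac{\beta(1+\beta)^2}{\Lambda^2}\,\sup_\eta A_\beta^2 .
\label{peak}
\end{equation}
The profile $A_\beta$ rises monotonically to $\sqrt2$ if
\begin{equation}
\beta\le5-2\sqrt6\approx0.101 .
\label{ring}
\end{equation}
For larger $\beta<1$ it overshoots and rings about $\sqrt2$, without ever changing sign. At $\beta=1$ it is $2\,\mathrm{sech}(\eta-\ln4)$, and we recover the known undamped scalings $\tau_D\simeq\Lambda^2/4X$ and $I_{peak}\propto N^2/\Lambda^2$~\cite{macgillivray,gross}. The quadratic law in $N$ therefore emerges only far above threshold. Even there, a single Bloch angle overestimates the peak by a factor $\Lambda^2/16$.

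Next, we allow for rotational structure. Consider finitely many independent inverted lines, with fractions $c_j>0$ of the total inversion, dipole moments $d_j\mu>0$, detunings $\Delta_j$, and $\gamma>0$. This models the $P$ branch with its magnetic sublevels when the $R$ branch is neglected. Define
\begin{equation}
q(s)=\sum_j\frac{c_jd_j^2}{s+\gamma+i\Delta_j},\quad
Q(\sigma)=\max_\nu\mathrm{Re}\,q(\sigma+i\nu).
\end{equation}
Suppose that for $0\le\sigma\le\sigma_1$ the maximum is unique and nondegenerate, and that $\hat f\ne0$ there. If this holds at $\sigma=0$, it holds for some $\sigma_1>0$. The front is then the curve
\begin{equation}
x_\sigma=\frac{\Lambda}{Q-\sigma Q'},\qquad t_\sigma=-Q'x_\sigma .
\label{curve}
\end{equation}
For $X=x_{\sigma_1}$ and $0\le\sigma\le\sigma_1$ we find
\begin{equation}
\int_0^{t_\sigma}|\Omega(X,t)|^2dt=2(X-x_\sigma)+o(\Lambda),
\label{multi}
\end{equation}
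and the integral over all times is $2[X-\Lambda/Q(0)]+o(\Lambda)$. Thus Eq.~(\ref{half}) survives at leading order. The highest peak of the gain spectrum sets the threshold, while every line supplies energy.

We now turn to the measurements of Ref.~\cite{wang}. If $N\propto p$ and $\gamma$ does not depend on pressure, Eq.~(\ref{half}) gives $\mathcal E\propto p-p_0$, the form assumed there. Purely collisional dephasing, $\gamma\propto p$, would give no threshold in pressure. The leading term of Eq.~(\ref{tauD}) satisfies $2\sqrt{X\tau_D}=\Lambda+\gamma\tau_D$. Hence $\sqrt{p\tau_D}$ is linear in $\tau_D$, and $p_0$ is four times the product of slope and intercept. The published delays of 8.614\,ps at 6\,mbar and 2.199\,ps at 20\,mbar give $p_0\approx2.2$\,mbar, or 3.2\,mbar if time is counted from the seed center at 0.26\,ps. The value adopted in Ref.~\cite{wang} is 2.5\,mbar. This is only an illustration: the estimated seed area $0.057\pi$ means $\Lambda\approx1.7$, and a quantitative test needs much weaker seeds.

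In conclusion, we have derived the temporal profile, duration, delay, peak intensity, threshold and energy of weakly seeded superradiance in an extended, dephasing medium. The tail and the energy law are proved for bounded $N/N_{th}$, and do not cover the regime in which $T_2$ is as long as the delay. Population decay, diffraction and the coupling of the $P$ and $R$ branches lie outside the model. The algebraic tail and the linear growth of the threshold with $\ln(1/\theta_0)$ can be tested by attenuating the seed.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

\section{Semiclassical equations and basic estimates}
\label{basic}

Throughout, $C$ denotes constants independent of $\Lambda$, and $\Lambda$ is large.

For a given field the Bloch equations are linear and do not increase the length of a vector. A change $\Delta\Omega$ of the field therefore changes the Bloch vector by at most $\int_0^t|\Delta\Omega|dt'$. Picard iteration of $\Omega=\theta_0f+\int_0^xv\,dx'$ thus converges on every rectangle. It gives a unique solution of Eq.~(\ref{MB}), continuous for $t>\tau_r$. With $R^2=v^2+w^2$,
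\begin{equation}
\partial_tR^2=-2\gamma v^2,\qquad \partial_x\Omega^2=-2\partial_tw .
\label{cons}
\end{equation}
For $\gamma>0$ both $v$ and $\Omega$ are square integrable in time, so $w(x,\infty)$ exists. The fluence $F(x)=\int_0^\infty\Omega^2dt$ obeys
\begin{equation}
F'(x)=2[1-w(x,\infty)]\ge0,
\label{Fprime}
\end{equation}
and $\mathcal E/\mathcal E_{sat}=F(X)/\gamma$.

Setting $w=1$ gives the linear solution
\begin{equation}
v_l=\theta_0\int_0^tf(t')e^{-\gamma(t-t')}I_0\big(2\sqrt{x(t-t')}\big)dt',\qquad
\Omega_l=\theta_0f+\int_0^xv_l\,dx'.
\label{lin}
\end{equation}
Since $|w|\le1$ and $f\ge0$, iteration of $v=\int_0^te^{-\gamma(t-t')}w\Omega\,dt'$ shows that
\begin{equation}
|v|\le v_l,\qquad|\Omega|\le\Omega_l .
\label{major}
\end{equation}
The modified Bessel functions $I_0$ and $I_1$ satisfy $0\le e^{-\zeta}I_k(\zeta)\le1$ and $e^{-\zeta}I_k(\zeta)=(2\pi\zeta)^{-1/2}[1+O(1/\zeta)]$. For any $r>0$ and $s=r-\gamma$ we also have the identity
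\begin{equation}
2\sqrt{xt}-\gamma t=x/r+st-\big(\sqrt{x/r}-\sqrt{rt}\big)^2 .
\label{tangent}
\end{equation}

\textit{Stability estimate.} The rescalings used below bring Eq.~(\ref{MB}) to the form
\begin{equation}
\partial_ya=P,\qquad b\,\partial_\tau P+b'P=aw,\qquad\partial_\tau w=-aP,
\label{scaled}
\end{equation}
with $b>0$, $b'\ge0$ and $b+b'\ge1$. We extend the solution by $a=P=0$, $w=1$ to $x<0$ or $t<0$. We work on the quadrant $y,\tau\le M$ and put $\psi=y+\tau$.

Let $J=\int_{-\infty}^ydy'$, let $T$ be the causal inverse of $b\partial_\tau+b'$, and let $G=\sum_{j\ge0}(TJ)^jT$. These operators are positive. From $Je^{k\psi}=e^{k\psi}/k$ and $Te^{k\psi}=e^{k\psi}/(bk+b')$ we get $Ge^{k\psi}\le3e^{k\psi}$ for $k\ge3/2$. The solution satisfies
\begin{equation}
a=a_0+JP,\qquad w=1-\int_{-\infty}^\tau aP\,d\tau',\qquad P=P_0+G[(w-1)a],
\label{integral}
\end{equation}
where $a_0$ is the scaled seed and $P_0$ is the scaled $v_l$.

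Suppose that two solutions of Eq.~(\ref{integral}) obey $|a|,|P|\le Be^{\psi/2}$, and that their data $a_0,P_0$ differ by at most $\epsilon e^{\psi/2}$. Then their differences obey
\begin{equation}
|\Delta a|+|\Delta P|+|\Delta w|\le C(B,M)\,\epsilon\,e^{\psi/2},
\label{stab}
\end{equation}
uniformly in $b$ and $b'$.

To prove this, put $D=|\Delta P|$. We have $|w-1|\le B^2e^\psi$, $|\Delta a|\le\epsilon e^{\psi/2}+JD$ and $|\Delta w|\le B\int^\tau e^{\psi/2}(D+|\Delta a|)d\tau'$. It follows that
\begin{equation}
D\le C\epsilon e^{\psi/2}+\mathcal LD,\qquad
\mathcal LD=B^2G\Big[e^\psi JD+e^{\psi/2}\int_{-\infty}^\tau e^{\psi/2}(D+JD)\,d\tau'\Big].
\end{equation}
For $k\ge1/2$, $\mathcal Le^{k\psi}\le(9B^2/k)e^{(k+1)\psi}$. Hence $\mathcal L^je^{\psi/2}\le2(9B^2e^{2M})^je^{\psi/2}/(j-1)!$ for $j\ge1$. The iteration converges and its remainder tends to zero, which proves Eq.~(\ref{stab}).

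\textit{Damping estimate.} Take $\gamma=1$ and fix $x$. Suppose that on an interval starting at $t_1$ we have $\lambda m\le\Omega\le2m$, where $0<\lambda\le1$, $0<m(t)\le m_1$ and $|\dot m|\le m/4$. Then
\begin{equation}
|w|+\frac{|v|}m\le C\Big(|w|+\frac{|v|}m\Big)_{t_1}E(t),\qquad
E(t)=\exp\Big(-\alpha\int_{t_1}^tm^2dt'\Big),
\label{damp}
\end{equation}
where $C$ and $\alpha>0$ depend only on $\lambda$ and $m_1$.

Indeed, let $\kappa=\min(\lambda/4,1/2m_1^2)$ and $V=R^2-\kappa mvw$, so that $R^2/2\le V\le2R^2$. The Bloch equations give
\begin{equation}
\dot V=-(2-\kappa m\Omega)v^2-\kappa m\Omega w^2+\kappa(m-\dot m)vw .
\end{equation}
Here $\kappa m\Omega\le1$, and the last term is at most $\frac12v^2+\frac12\kappa\lambda m^2w^2$. Thus $\dot V\le-\frac14\kappa\lambda m^2V$, and $R\le2R(t_1)E$ with $\alpha=\kappa\lambda/8$. The function $Y=mE$ satisfies $\dot Y\ge-Y/2$. Inserting this in $v=e^{-(t-t_1)}v(t_1)+\int_{t_1}^te^{-(t-t')}\Omega w\,dt'$ gives $|v|\le[|v(t_1)|/m(t_1)+8R(t_1)]Y$, which completes the proof.

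\section{The stationary front}
\label{front}

For $b'=1-b$ and $0<b\le1$, Eq.~(\ref{scaled}) has the exact solution
\begin{equation}
a=A_b(\eta),\qquad P=A_b'(\eta),\qquad w=W=1-\tfrac12A_b^2,\qquad\eta=\eta_0+\psi .
\label{wave}
\end{equation}
The origin is a saddle of Eq.~(\ref{duffing}) with exponents $1$ and $-1/b$. Its unstable manifold defines $A=A_b$ uniquely.

The squared Bloch length $R^2=W^2+bA'^2$ starts from 1 and obeys $(R^2)'=-2(1-b)A'^2$. For $b<1$ this forces $|W|<1$, that is, $0<A<2$. For $b=1$ we have $A=2\,\mathrm{sech}(\eta-\ln4)$.

Write Eq.~(\ref{duffing}) as $(b\partial_\eta+1)(A'-A)=-A^3/2$. Since $A>0$, we obtain $A'<A$, and so $A\le e^\eta$. Substituting this bound back gives, for every $b$,
\begin{equation}
-\tfrac12e^{3\eta}\le A'-A\le0,\qquad e^\eta-\tfrac14e^{3\eta}\le A\le e^\eta .
\label{small}
\end{equation}
The difference $Z=A'-e^\eta$ is $O(e^{3\eta})$ and solves $Z=TJZ+T[(W-1)A]$. Hence $Z=G[(W-1)A]$. The wave therefore solves Eq.~(\ref{integral}) with $a_0=0$ and $P_0=e^{\eta_0+\psi}$.

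By Eq.~(\ref{small}), $A'\ge e^\eta/2$ for $\eta\le-1$. For $\eta\ge-1$ it follows that $A^2\ge2(1-R)\ge1-R^2\ge(1-b)/4e^2$. For $b<1$, the functions $\Omega=mA(st)$, $v=\sqrt b\,A'(st)$ and $w=W(st)$ solve the Bloch equations with $\gamma=1$, $s=b/(1-b)$ and $m=\sqrt b/(1-b)$. Since $m^2\ge s$, Eq.~(\ref{damp}) gives
\begin{equation}
|A_b-\sqrt2|+|A_b'|+|W|\le Ce^{-\alpha\eta}\qquad(\eta\ge-1),
\label{plateau}
\end{equation}
uniformly for $0<b\le b_1<1$.

The exponents at $A=\sqrt2$ are $-k$, where $bk^2-(1-b)k+2=0$. For $5-2\sqrt6<b<1$ they are complex, so the orbit spirals into $\sqrt2$. For $b\le5-2\sqrt6$ they are real, and we use the standard trapping argument for Fisher--Kolmogorov fronts. The orbit starts in the triangle $0<A<\sqrt2$, $0<A'<k(\sqrt2-A)$. On its lower side $A''>0$. On its upper side $b(A''+kA')=A-\frac12A^3-2(\sqrt2-A)<0$, by concavity. The orbit cannot leave the triangle, so $A$ increases monotonically. This proves the criterion (\ref{ring}).

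\section{The leading edge and the time delay}
\label{edge}

To a point $(x,t)$ with $x>\gamma^2t$ we attach
\begin{equation}
r=\sqrt{x/t},\quad s=r-\gamma,\quad b=\frac sr,\quad n=\sqrt{xt},\quad\delta=\frac1{nb^2},\quad
\eta(x,t)=2n-\gamma t-\Lambda+\ln\frac{\hat f(s)}{\sqrt{4\pi nb}} .
\label{local}
\end{equation}
We consider only points where $\delta\le1$ and $r$ lies in a fixed compact subset of $(0,\infty)$. There $nb\ge\sqrt n\ge1$. Using $x=nr$, $t=n/r$, $db=(1-b)\,d\ln r$ and $|d\ln\hat f/ds|\le\tau_r$, we find
\begin{equation}
\partial_x\eta=r^{-1}[1+O(\delta)],\qquad\partial_t\eta=s[1+O(\delta)].
\label{grad}
\end{equation}

Fix such a point $(x_0,t_0)$ with $\eta_0=\eta(x_0,t_0)\in[0,M]$, and freeze $r,s,b,n,\delta$ at their values there. The condition $\eta_0\ge0$ implies $n\ge\Lambda/2$. The substitution
\begin{equation}
y=(x-x_0)/r,\qquad\tau=s(t-t_0),\qquad\Omega=\sqrt{sr}\,a,\qquad v=\sqrt b\,P
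\end{equation}
gives Eq.~(\ref{scaled}) with $b'=1-b$. Moreover $e^{\eta_0+\psi}=\theta_0\hat f(s)e^{x/r+st}/\sqrt{4\pi nb}$.

By Eqs.~(\ref{lin}) and (\ref{tangent}), the ratio $P_0/e^{\eta_0+\psi}$ is the average, with the weight $f(t')e^{-st'}/\hat f(s)$, of
\begin{equation}
\sqrt{4\pi n}\,e^{-\zeta}I_0(\zeta)\,e^{-(\sqrt{n+y}-\sqrt{n+u})^2},\qquad
u=\frac\tau b-rt',\quad\zeta=2\sqrt{(n+y)(n+u)} .
\label{ratio}
\end{equation}
This expression is understood to be zero if $x<0$ or $t<t'$. We split the quadrant into two parts.

Where $y\ge-n/4$ and $\tau\ge-nb/4$, we have $|y|,|u|\le n/2$. The expression (\ref{ratio}) is then $1+O((1+y^2+u^2)/n)=1+O(\delta(1+y^2+\tau^2))$. The factor $(1+y^2+\tau^2)e^{\psi/2}$ is bounded on the quadrant.

In the remaining part, $\psi\le M-\sqrt n/4$ and the expression lies between $0$ and $\sqrt{4\pi n}$. The seed is supported in this part and obeys $a_0\le C\sqrt n\,e^\psi$. Here $\sqrt n\,e^{\psi/2}\le C/n\le C\delta$.

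In both parts, therefore, $|a_0|+|P_0-e^{\eta_0+\psi}|\le C\delta e^{\psi/2}$. By Eq.~(\ref{major}) the true solution obeys $|a|,|P|\le Ce^{\psi/2}$, and by Eq.~(\ref{small}) so does the wave (\ref{wave}). The stability estimate now gives
\begin{equation}
|a-A_b(\eta_0+\psi)|+|P-A_b'(\eta_0+\psi)|+|w-W(\eta_0+\psi)|\le C_M\,\delta\qquad(y,\tau\le M).
\label{select}
\end{equation}
The constant does not deteriorate as $b\to0$. This will be needed in Sec.~\ref{tail}.

We apply this at $x_0=X$. At the time $\bar t=\Lambda^2/(1+\beta)^2X$ one has
\begin{equation}
n=\frac\Lambda{1+\beta},\quad b=\beta,\quad s=\frac1{\tau_W},\quad 2n-\gamma\bar t=\Lambda,\quad
sr=\frac14\Big(\frac{\Lambda^2}{\bar t^{\,2}}-\gamma^2\Big).
\end{equation}
Thus $\eta(X,\bar t)=O(\ln\Lambda)$, and Eq.~(\ref{tauD}) reads $\tau_D=\bar t-\tau_W\eta(X,\bar t)$. Within $O(\ln\Lambda)$ of $\bar t$ we have $\delta=O(1/\Lambda)$, and $r,s,b$ change by $O(\Lambda^{-1}\ln\Lambda)$. By Eq.~(\ref{grad}), $\eta(X,t)$ has a zero $t_0=\tau_D+O(\Lambda^{-1}\ln^2\Lambda)$. Equation~(\ref{select}) gives
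\begin{equation}
\Omega(X,t)=\sqrt{sr}\,A_b\big(s(t-t_0)\big)+O(1/\Lambda)\qquad(t\le t_0+M/s).
\end{equation}
The function $A_\beta$ solves the equation for $A_b$ up to the residual $(b-\beta)(A_\beta''-A_\beta')=O(|b-\beta|e^{3\eta})$. We absorb $G$ of this residual into $P_0$, and Eq.~(\ref{stab}) shows that $A_b-A_\beta=O(|b-\beta|)$ for $\eta\le M$. Since $|A_\beta'|\le Ce^\eta$, we may also replace $s$ by $1/\tau_W$ and $t_0$ by $\tau_D$, at a cost $O(\Lambda^{-1}\ln^2\Lambda)$. As $M$ is arbitrary, this proves Eq.~(\ref{main}) on the leading edge, including $\gamma=0$.

\section{The emission near threshold}
\label{window}

In this section and the next we choose units with $\gamma=1$. Put
\begin{equation}
y=x-\ell,\qquad\tau=(t-\ell)/\sqrt\ell,\qquad(\Omega,v)=\ell^{-1/4}(a,P).
\end{equation}
This gives Eq.~(\ref{scaled}) with $b=\ell^{-1/2}$ and $b'=1$. We have $\theta_0=e^{-\ell}(8\pi\Lambda)^{1/4}$ and $2\sqrt{xt}-t=x-(\sqrt t-\sqrt x)^2$. Equation~(\ref{lin}) then gives, uniformly on compact sets,
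\begin{equation}
P_0\to e^yh(\tau),\qquad h(\tau)=(2\pi)^{-1/4}e^{-\tau^2/4},\qquad\int_{-\infty}^\infty h^2d\tau=1 .
\end{equation}

For a bound on the whole quadrant, use Eq.~(\ref{tangent}) with $s=\ell^{-1/2}$ and $r=1+s$. For this choice $x/r+st\le\ell+1+y/r+\tau$. Where $x,t\ge\ell/2$, we get $P_0\le Ce^{y/r+\tau}$ and $a_0=0$. Elsewhere $a_0+P_0\le C\sqrt\ell\,e^{y/r+\tau}$ and $\psi\le M-\sqrt\ell/2$. Hence $a_0+P_0\le Ce^{3\psi/4}$ throughout. Together with the local convergence, this shows $|a_0|+|P_0-e^yh|\le o(1)e^{\psi/2}$.

We compare with the rate-equation solution~\cite{frantz}
\begin{equation}
\tilde w=\frac1{1+e^{2y}H(\tau)},\qquad\tilde a=e^yh(\tau)\sqrt{\tilde w},\qquad
\tilde P=\tilde a\tilde w,\qquad H(\tau)=\int_{-\infty}^\tau h^2d\tau'.
\label{FN}
\end{equation}
It satisfies $\partial_y\tilde a=\tilde P$ and $\partial_\tau\tilde w=-\tilde a\tilde P$. The difference $Z=\tilde P-e^yh$ obeys $Z-JZ=(\tilde w-1)\tilde a$, and both $Z$ and $\partial_\tau Z$ are $O(e^{3\psi})$. So Eq.~(\ref{FN}) solves Eq.~(\ref{integral}) with the data $0$ and $e^yh+bG[\partial_\tau Z]$. By Eqs.~(\ref{major}) and (\ref{stab}), $|a-\tilde a|\le o(1)e^{\psi/2}$. For fixed $y$, therefore,
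\begin{equation}
\int_{-\infty}^Ma^2d\tau\to\ln[1+e^{2y}H(M)].
\end{equation}

It remains to bound the later times. Parseval's identity and Laplace's method give
\begin{equation}
\int_0^\infty\Omega_l^2dt=\frac{\theta_0^2}{2\pi}\int|\hat f(i\nu)|^2e^{2x/(1+\nu^2)}d\nu
=\frac{\theta_0^2e^{2x}}{\sqrt{8\pi x}}[1+o(1)]\to e^{2y}.
\end{equation}
The part $\tau\le M$ of the time integral tends to $e^{2y}H(M)$. By Eq.~(\ref{major}), the true fluence at $\tau>M$ is at most $e^{2y}[1-H(M)]+o(1)$. Letting $M\to\infty$ yields
\begin{equation}
F(\ell+y)\to\ln(1+e^{2y}).
\label{Fwindow}
\end{equation}
Since $F$ is nonnegative and nondecreasing, the convergence is uniform on every half-line $y\le K$.

\section{The tail and the total emitted energy}
\label{tail}

Let $X\le g\Lambda$ with a fixed $g>1$. We choose a small $\rho>0$, then a large $M$, then a large $K$, and finally let $\Lambda\to\infty$. Put $x_*=\ell+K$ and $\xi=\sqrt x-\sqrt t$, and consider the region
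\begin{equation}
x_*\le x\le g\Lambda,\qquad t\ge\Lambda/16g,\qquad\xi\ge\sqrt{(x-\ell)/2}.
\end{equation}
There the quantities (\ref{local}) satisfy $1<r\le4g$, $b\le1-1/4g$ and $\delta=r/\xi^2\le8g/K$. Also
\begin{equation}
\eta=x-\ell-\xi^2-\tfrac12\ln\xi+O(1),
\label{etaxi}
\end{equation}
where the last term depends only on $g$ and $f$.

For each $x$, $\eta$ is negative at the earliest time of the region and, for large $K$, exceeds $M$ at the latest. By Eq.~(\ref{grad}), the level set $\eta=M$ is a smooth decreasing curve $t=t_M(x)$, with inverse $x_M(t)$. Let $m(t)=\sqrt{sr}\le4g$ be evaluated on this curve, and let $t_*=t_M(x_*)$. Then
\begin{equation}
\dot x_M=-m^2[1+O(1/K)],\qquad\frac{\dot m}m=O(\Lambda^{-1/2}),\qquad
m^2=\frac14\Big(\frac{\Lambda^2}{t^2}-1\Big)+o(1),\qquad\frac{t_*}\Lambda\to1 .
\label{geom}
\end{equation}
The first relation is Eq.~(\ref{grad}). The second follows from $d\ln m=\frac{1+b}{2b}d\ln r$ and $d\ln r/dt=O(1/n)$. The third follows from $(2r-1)t=\Lambda+O(\ln\Lambda)$ on the curve. The fourth holds because Eq.~(\ref{etaxi}) bounds $\xi$ at $x_*$ independently of $\Lambda$.

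Apply Eq.~(\ref{select}) at each point of the curve, together with Eq.~(\ref{plateau}). Taking first $M$ and then $K$ large gives
\begin{equation}
|\Omega/m-\sqrt2|+|v|/m+|w|\le\rho\qquad\text{on the curve}.
\end{equation}

We extend this to the region behind the front, $x_*\le x\le g\Lambda$ and $t_M(x)\le t\le t_*$. Suppose that $m(t)\le\Omega\le2m(t)$ on the part $x\le\bar x$ of this region. This is true for $\bar x=x_*$. By Eq.~(\ref{geom}), $x-x_M(t)\le2\int_{t_M(x)}^tm^2dt'$. The damping estimate with $\lambda=1$ and $t_1=t_M(x)$ gives
\begin{equation}
|w|+|v|/m\le C\rho\,e^{-\alpha[x-x_M(t)]/2},
\label{behind}
\end{equation}
where $C$ and $\alpha$ depend only on $g$. Integrating $\partial_x\Omega=v$ from the curve yields
\begin{equation}
|\Omega(x,t)/m(t)-\sqrt2|\le(1+2C/\alpha)\rho .
\label{flat}
\end{equation}
For small $\rho$ this is strictly stronger than the supposition. By continuity, $\bar x$ can be increased up to $g\Lambda$. Equations~(\ref{behind}) and (\ref{flat}) thus hold in the whole region.

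At later times we use the monotonicity of $R$, which gives
\begin{equation}
R(x,t)\le R(x,t_*)\le C\rho\,e^{-\alpha(x-x_*)/2}\qquad(x\ge x_*,\ t\ge t_*).
\label{late}
\end{equation}
For $t\ge t_*$, Eq.~(\ref{lin}) and $\int_0^xI_0(2\sqrt{x't})dx'=\sqrt{x/t}\,I_1(2\sqrt{xt})$ show that $\Omega_l(x_*,t)\le C\theta_0e^{x_*}\Lambda^{-1/2}=o(1)$. Therefore
\begin{equation}
|\Omega(X,t)|\le\Omega_l(x_*,t)+\int_{x_*}^XR\,dx\le C\rho+o(1)\qquad(t\ge t_*).
\label{end}
\end{equation}

We can now complete the proof of Eq.~(\ref{main}). Section~\ref{edge} covers $t\le\tau_D+2M\tau_W$. All later times lie behind the front, because $t_M(X)=\tau_D+M\tau_W+o(1)$. At those times $A_\beta$ is within $\rho$ of $\sqrt2$. Equations~(\ref{geom}), (\ref{flat}) and (\ref{end}) bound the error by $C\rho+o(1)$, and $\rho$ is arbitrary.

Finally, Eqs.~(\ref{Fprime}), (\ref{late}) and (\ref{Fwindow}) give, for $x_*\le X\le g\Lambda$,
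\begin{equation}
F(X)=F(x_*)+2(X-x_*)+O(\rho)=2(X-\ell)+O(\rho+e^{-2K})+o(1).
\end{equation}
Together with Eq.~(\ref{Fwindow}) for $X\le x_*$, this proves Eq.~(\ref{energy}) uniformly for $0\le X\le g\Lambda$.

\section{Several rotational lines}

The field and the polarizations are now complex, and the equations are
\begin{equation}
\partial_x\Omega=\sum_jc_jd_jP_j,\qquad
\partial_tP_j=d_j\Omega w_j-(\gamma+i\Delta_j)P_j,\qquad
\partial_tw_j=-d_j\mathrm{Re}(\Omega^*P_j),
\end{equation}
with $\sum_jc_j=1$, and $P_j=0$, $w_j=1$ initially. The lengths $R_j^2=|P_j|^2+w_j^2$ obey $\partial_tR_j^2=-2\gamma|P_j|^2$, and
\begin{equation}
\partial_x|\Omega|^2=-2\partial_t\sum_jc_jw_j .
\label{consmulti}
\end{equation}

\textit{The front.} Let $s=\sigma+i\nu(\sigma)$ be the maximizing point, which depends smoothly on $\sigma$ by hypothesis. There $q'(s)=Q'$ is real and $\mathrm{Re}\,q''>0$. Differentiation gives $Q''=|q''|^2/\mathrm{Re}\,q''>0$. The function $\mathrm{Re}\,q$ is harmonic to the right of the line $\mathrm{Re}\,s=\sigma$ and vanishes at infinity, so Hopf's boundary lemma gives $Q'<0$. Along the curve (\ref{curve}) we have $Qx_\sigma+\sigma t_\sigma=\Lambda$ and $Q\,dx_\sigma+\sigma\,dt_\sigma=0$. Thus $x_\sigma$ increases and $t_\sigma$ decreases with $\sigma$.

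\textit{The linear field.} Fix $\sigma\in(0,\sigma_1]$ and put $y=Q(x-x_\sigma)$ and $\tau=\sigma(t-t_\sigma)-\frac12\ln\Lambda$. Then $\theta_0e^{Qx+\sigma t}=\sqrt\Lambda\,e^\psi$. The linear solution is
\begin{equation}
\Omega_l=\theta_0f+\frac{\theta_0}{2\pi}\int\hat f(\sigma+i\nu)\big[e^{xq(\sigma+i\nu)}-1\big]e^{(\sigma+i\nu)t}d\nu .
\end{equation}
We have $|e^{xq}-1|\le x|q|e^{x\mathrm{Re}\,q}$, and $|\hat fq|$ is integrable. For $x\ge x_\sigma/2$, frequencies away from $\nu(\sigma)$ are exponentially suppressed and the others give a factor $O(\Lambda^{-1/2})$. The integral term is then at most $Ce^\psi$. For $x<x_\sigma/2$ it is at most $C\Lambda^{3/2}e^\psi$, and the seed is at most $C\sqrt\Lambda\,e^\psi$. Both of these occur only where $-\psi$ is of order $\Lambda$. Hence $|\Omega_l|\le Ce^{3\psi/4}$ on the quadrant $y,\tau\le M$.

On compact sets $t+xq'(s)=O(\ln\Lambda)=o(\sqrt\Lambda)$, so the Gaussian approximation at $\nu(\sigma)$ applies. Combined with the preceding bound, it gives
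\begin{equation}
|\Omega_l-C_1e^{\psi+i\phi}|\le o(1)e^{\psi/2},\qquad
\phi=\nu(\sigma)t+x\,\mathrm{Im}\,q(s),\qquad
C_1=\frac{\hat f(s)}{\sqrt{2\pi q''(s)x_\sigma/\Lambda}}\ne0 .
\label{linmulti}
\end{equation}

\textit{The nonlinear field.} Write $\Omega=\Omega_l+\mathcal N[\Omega]$. Here $\mathcal N$ is the linear response to the source $\sum_jc_jd_j^2\int^te^{-(\gamma+i\Delta_j)(t-t')}(w_j-1)\Omega\,dt'$ in the field equation. The response kernel is a delta function in time plus the inverse Laplace transform of $e^{xq}-1$. The latter is bounded by $C(1+x)^2e^{Qx+\sigma t}$, as one sees by separating the term $xq$ and using $|e^{xq}-1-xq|\le x^2|q|^2e^{Qx}$.

Suppose that two fields are bounded by $Be^{\psi/2}$ and differ by at most $e^{k\psi}$, with $k\ge1/2$. The Bloch equations give in turn
\begin{equation}
|P_j|\le CBe^{\psi/2},\quad|w_j-1|\le CB^2e^\psi,\quad|\Delta P_j|\le Ce^{k\psi},\quad|\Delta w_j|\le CBe^{(k+1/2)\psi}.
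\end{equation}
Integration against the response kernel then yields
\begin{equation}
|\Delta\mathcal N|\le(CB^2/k)\,e^{(k+1)\psi}.
\label{Nbound}
\end{equation}
Each step is a bound by a positive linear operator acting on $|\Delta\Omega|$.

With $k=1/2$, Eq.~(\ref{Nbound}) makes $\Omega\mapsto\Omega_l+\mathcal N[\Omega]$ a contraction of a ball $|\Omega|\le Be^{\psi/2}$ on the part $\psi\le\psi_0$ of the quadrant, for a sufficiently negative $\psi_0$ independent of $\Lambda$. Its fixed point is the true solution. For $\psi>\psi_0$ we use $|P_j|\le1$. Integration in $x$ then gives $|\Omega|\le Ce^{\psi/2}$ on the whole quadrant.

The same contraction on the half-plane $\psi\le\psi_0$, with $\Omega_l$ replaced by $C_1e^{\psi+i\phi}$, preserves fields of the form $e^{i\phi}A(\psi)$. Its fixed point is therefore a travelling wave, which the resulting ordinary differential equations continue to all $\psi$. By Eqs.~(\ref{linmulti}) and (\ref{Nbound}), the iteration used for Eq.~(\ref{stab}) shows that the true solution differs from this wave by $o(1)$ on the quadrant.

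\textit{The final state.} For the wave, Eq.~(\ref{consmulti}) gives $Q|A|^2=2\sigma\sum_jc_j(1-w_j)$. Each $R_j$ is less than 1 and decreasing, so $|A|$ is bounded above and away from zero for $\psi\ge0$. The functions $e^{-i\phi}P_j$ are square integrable in $\psi$ and have bounded first and second derivatives. Hence they and their first derivatives tend to zero. The polarization equation then gives $Aw_j\to0$, so $R_j\to0$.

In the true solution $R_j$ cannot grow again. Consequently, for every $\epsilon>0$, the ions at $x_\sigma$ have $w_j=1+o(1)$ for $t\le t_\sigma-\epsilon\Lambda$ and $R_j=o(1)$ for $t\ge t_\sigma+\epsilon\Lambda$.

It remains to treat the ions below threshold. With $F=\int|\Omega|^2dt$, Young's inequality gives $\|P_j\|_2\le d_j\sqrt F/\gamma$, and so $\sup_t|1-w_j|\le CF$. Parseval's identity then yields $F'\le2Q(0)F+CF^2$. Since $F(0)=O(e^{-2\Lambda})$, it follows that $F=o(1)$ and $w_j=1+o(1)$ at all times for $x\le(1-\epsilon)\Lambda/Q(0)$.

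We finally integrate Eq.~(\ref{consmulti}) over $0\le x\le X$, up to the time $t_\sigma$ or over all times. Dominated convergence in $x/\Lambda$ gives Eq.~(\ref{multi}) and the total fluence $2[X-\Lambda/Q(0)]+o(\Lambda)$.

\end{document}
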